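\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Oldroyd-B with small H\"older data]
{A Short Proof of Global Existence and Uniqueness for Oldroyd-B
with Small H\"older Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Constantin and Sun on the Oldroyd-B
model coupled to the steady Stokes system in $\Rr^d$. Data in
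$C^{\alpha}\cap L^1$ that are small in $L^\infty$, up to a logarithm of the
other norms, produce a unique global solution, whose reduced stress decays
exponentially. Existence and decay come from one Picard iteration in $L^2$,
carried out in Lagrangian variables on the whole time axis, and the estimate
that makes the iteration converge also gives uniqueness. The commutator
estimates for singular integrals used in earlier proofs are replaced by an
identity for the Helmholtz projection that follows from the chain rule.
\end{abstract}

\maketitle

\section{Introduction}

The Oldroyd-B model describes a dilute suspension of Hookean dumbbells by a
particle density $\rho$ and an added stress $\sigma$. In equilibrium
$\sigma=\rho\I$, and the reduced stress $\tau=\sigma-\rho\I$ measures the
departure from that state. If the inertia of the solvent is neglected, the
equations in $\Rr^d$, $d\ge2$, are
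\begin{equation}\label{ob}
\begin{gathered}
D_t\rho=0,\qquad
D_t\tau+2\kappa_0\tau=(\na u)\tau+\tau(\na u)^T+\rho\big(\na u+(\na u)^T\big),\\
-\Delta u+\na\pi=k\dv\tau,\qquad \dv u=0 .
\end{gathered}
\end{equation}
Here $D_t=\pa_t+u\cdot\na$, the constants $\kappa_0$ and $k$ are positive,
and the velocity $u$ vanishes at infinity. The velocity gradient is of the
same order as the stress, so linear relaxation competes with a quadratic,
nonlocal stretching term.

Strong solutions of models of this type have been studied for a long time
(\cite{gs}, \cite{cm}). For the Stokes coupling, local existence in Sobolev
spaces and a breakdown criterion are in (\cite{kmt}), and a recent large data
result in two dimensions, with stress diffusion, is in (\cite{wzz}). Our
subject is the theorem of Constantin and Sun (\cite{cs}, Theorem 2), which
gives global existence, uniqueness and exponential decay in
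$C^\alpha\cap L^1$ under the smallness condition \eqref{small} below. No
derivatives of the data are required. Their existence proof combines a
representation formula for the stress, a local theorem with a quantitative
life span obtained by regularization, and a bootstrap repeated over successive
time intervals. Uniqueness is a separate matter, because subtracting the
equations for two solutions produces the term $(u_1-u_2)\cdot\na\tau_2$, which
is only a distribution. They differentiate the Lagrangian velocity with
respect to the flow map in $C^{1,\alpha}$, and are led to H\"older estimates
for commutators of singular integrals. The commutator lemma they need received
its precise statement and a full proof in (\cite{c}, Section 3). The method
was developed further in (\cite{cbook}, \cite{cl}), where the lemma remains a
basic ingredient.

We prove the same theorem without that lemma, and without a local theory,
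regularization or continuation argument. We never estimate a H\"older norm of
the deformation gradient. Apart from the Helmholtz decomposition in $L^2$, we
use only elementary real analysis and the classical theory of ODEs.

In the second section we compute the commutator of the Helmholtz projection
with a change of variables $\Phi$. After composition with $\Phi$, a gradient
can be turned back into a gradient, and a divergence-free field into a
divergence-free field, by multiplication with matrices that differ from $\I$
by $O(|\na\Phi-\I|)$. Orthogonality then bounds the commutator by
$\|\na\Phi-\I\|_{L^2}$. The two transformation rules are classical, the second
being Piola's. They underlie the Lagrangian uniqueness proofs of Danchin and
Mucha for fluids of variable density (\cite{dm1}, \cite{dm2}), from which we
take the idea of comparing Lagrangian solutions in an energy norm. The regular
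dependence of the conjugated projection on the flow map goes back to Ebin and
Marsden (\cite{ebm}). Commutators of general singular integrals with
compositions were estimated by Elgindi and Masmoudi (\cite{em}) by means of
Calder\'on commutators. Unlike the estimates of (\cite{c}, \cite{em}), ours
applies only to operators built from the Helmholtz projection.

In the third section we observe that the Stokes operator is of this kind. We
also prove the classical logarithmic bound for the velocity gradient
(\cite{bkm}; \cite{cs}, Proposition 2), written as a linear estimate in a norm
scaled to the data. The logarithm is then a fixed number and plays no part in
the dynamics.

In the fourth section we prove the theorem. The use of Lagrangian variables
and of the weight $e^{-\kappa_0t}$ comes from (\cite{cs}), and the Lagrangian
stress is treated as an independent unknown as in (\cite{c}). Bounding the
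iterates in a strong norm and proving their convergence in a weak one is a
standard device for hyperbolic systems (\cite{majda}).

\section{Helmholtz decomposition: a kinematic identity}

We write $(\na v)_{ij}=\pa_jv^i$ and $(\dv f)_i=\pa_jf_{ij}$. Matrices carry
the Euclidean norm and the inner product $A:B=\Tr(AB^T)$. The $L^p(\Rr^d)$
norm is $\|\cdot\|_p$. We fix $0<\alpha<1$ and set
\[
[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
A bijection of $\Rr^d$ is called $K$-bi-Lipschitz if it and its inverse have
Lipschitz constants at most $K$; necessarily $K\ge 1$. Composition with such a
map increases $\|f\|_p$ by a factor of at most $K^{d/p}$, and $[f]_\alpha$ by
a factor of at most $K^\alpha$. Constants $C$ depend only on $d$ and $\alpha$.
Constants $C_K$ may depend in addition on $K$ and on the parameters
$M_1,M_\infty,M_\alpha,D$ introduced later.

Let $\cG$ be the closed subspace of matrix fields in $L^2$ that have the form
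$\na v$ with $v\in H^1_{loc}$. Its orthogonal complement consists of the
divergence-free matrix fields in $L^2$. The orthogonal projections $Q$ onto
$\cG$ and $P$ onto $\cG^\perp$ are given by
\begin{equation}\label{Q}
\widehat{Qf}(\xi)=\widehat f(\xi)\,\frac{\xi\otimes\xi}{|\xi|^2},
\qquad Pf=f-Qf .
\end{equation}
For an operator $\cM$ and a map $\Phi$ we put
\[
[\cM,\Phi]f=\cM(f\circ\Phi)-(\cM f)\circ\Phi .
\]

\begin{prop}\label{kin}
Let $\Phi$ be $K$-bi-Lipschitz, and let $A=\na\Phi$ and $B=|\det A|\,A^{-T}$.
Then, for $f\in L^2$,
\begin{equation}\label{id}
[Q,\Phi]f=Q\big\{((Pf)\circ\Phi)(\I-B)\big\}
-P\big\{((Qf)\circ\Phi)(\I-A)\big\}.
\end{equation}
In particular,
\begin{equation}\label{com}
\|[Q,\Phi]f\|_2\le C_K\big(\|f\|_\infty+\|Qf\|_\infty\big)\|\na\Phi-\I\|_2
\end{equation}
whenever the norms on the right are finite.
\end{prop}

\noindent{\bf Proof.} Write $f=h+w$ with $h=Qf=\na v$ and $w=Pf$. Then
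\begin{equation}\label{split}
[Q,\Phi]f=Q(w\circ\Phi)-P(h\circ\Phi).
\end{equation}
The field $(h\circ\Phi)A=\na(v\circ\Phi)$ is a gradient, so $P$ annihilates
it. The field $(w\circ\Phi)B$ is divergence-free, so $Q$ annihilates it.
Indeed, for a test field $\varphi$, the substitution $x=\Phi(a)$ gives
\[
\int (w\circ\Phi)B:\na\varphi\,da=\int w:\na(\varphi\circ\Phi^{-1})\,dx=0 .
\]
Subtracting these two fields inside the projections in \eqref{split} gives
\eqref{id}. The bound \eqref{com} follows, because $P$ and $Q$ have norm one
in $L^2$ and
\[
|B-\I|=\big|(|\det A|-1)A^{-T}+A^{-T}(\I-A)^T\big|\le C_K|A-\I| .
\]
This proves the proposition.\qed

\section{The Stokes system}

For $k=1$, the Stokes equation says that $\na u+\tau-\pi\I$ is
divergence-free, that is, $\na u=Q(\pi\I-\tau)$. By \eqref{Q} we have
$\Tr Q(\pi\I)=\pi$, so $\dv u=0$ means $\pi=\Tr Q\tau$. For general $k$ the
solution is therefore $u=k\,\cU\tau$, $\na u=k\cR\tau$, where
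\begin{equation}\label{R}
\cR f=Q\big((\Tr Qf)\I-f\big),\qquad \cU f=\Delta^{-1}\dv\cR f .
\end{equation}
With $\Lambda=(-\Delta)^{1/2}$ and $R_j=\Lambda^{-1}\pa_j$, this is the
formula $(\cU f)^i=\Lambda^{-1}(R_lf_{il}+R_iR_mR_nf_{mn})$ used in
(\cite{cs}). The symbols of $Q$, $\cR$ and $\cU$ are smooth away from the
origin, and homogeneous of degrees $0$, $0$ and $-1$.

\subsection{Bounds in a norm scaled to the data}
Fix positive numbers $M_1$, $M_\infty$, $M_\alpha$ and set
\begin{equation}\label{ell}
\mu=M_\alpha^{\frac d{d+\alpha}}M_1^{\frac\alpha{d+\alpha}},\qquad
\ell=1+\log\Big(1+\frac{\mu}{M_\infty}\Big).
\end{equation}
We measure stresses and densities in $E=L^1\cap C^\alpha$, and velocity
gradients in $C^\alpha$, using the norms
\[
\|f\|_E=\max\Big\{\frac{\|f\|_1}{M_1},\frac{\|f\|_\infty}{M_\infty},
\frac{[f]_\alpha}{M_\alpha}\Big\},\qquad
\|g\|_*=\|g\|_\infty+\frac{M_\infty}{M_\alpha}[g]_\alpha .
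\]
Since $[gf]_\alpha\le\|g\|_\infty[f]_\alpha+[g]_\alpha\|f\|_\infty$, we have
\begin{equation}\label{prod}
\|gf\|_E\le\|g\|_*\|f\|_E ,
\end{equation}
and the same holds for the product in the other order.

\begin{prop}\label{grad}
There is a constant $C_0$, depending only on $d$ and $\alpha$, such that for
all $f\in E$
\begin{equation}\label{log}
\|Qf\|_*+\|\cR f\|_*\le C_0M_\infty\ell\,\|f\|_E,\qquad
\|\cU f\|_\infty\le C_0M_\infty^{1-\frac1d}M_1^{\frac1d}\|f\|_E .
\end{equation}
If $f(x,t)$ is continuous in $(x,t)$ and bounded in $E$, then $\cU f$ and
$\na\cU f=\cR f$ are continuous in $(x,t)$.
\end{prop}

\noindent{\bf Proof.} We may assume $\|f\|_E\le1$. Let $\cM$ be one of the
three operators, and let its symbol $m$ have degree $-j$. Choose
$0\le\chi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\chi(r)\frac{dr}r=1$.
The function $\psi$ with $\widehat\psi(\xi)=m(\xi)\chi(|\xi|)$ is Schwartz and
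has mean zero. With $\psi_r(x)=r^{-d}\psi(x/r)$ we have Calder\'on's
reproducing formula
\begin{equation}\label{rep}
\cM f=\int_0^\infty r^j\,\psi_r*f\,\frac{dr}r ,
\end{equation}
as one sees by taking Fourier transforms (note that
$m\widehat f\in L^1+L^2$, since $d\ge2$). Young's inequality and the vanishing
of the means of $\psi$ and $\na\psi$ give
\[
|\psi_r*f|\le C\min\{M_\alpha r^\alpha,\,M_\infty,\,M_1r^{-d}\},\qquad
|\na\psi_r*f|\le CM_\alpha r^{\alpha-1}.
\]
It remains to integrate in $r$. Let $j=0$. The functions $M_\alpha r^\alpha$
and $M_1r^{-d}$ cross at the height $\mu$. Taking the smaller of the two as
the variable $s$ on each side of the crossing, we get
\[
\|\cM f\|_\infty\le C\Big(\frac1\alpha+\frac1d\Big)
\int_0^\mu\min\{s,M_\infty\}\frac{ds}s\le CM_\infty\ell .
\]
Moreover,
\[
|\cM f(x)-\cM f(y)|\le CM_\alpha\int_0^\infty
\min\{r^\alpha,|x-y|r^{\alpha-1}\}\frac{dr}r\le CM_\alpha|x-y|^\alpha .
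\]
For $j=1$ we have
\[
\|\cU f\|_\infty\le C\int_0^\infty\min\{M_\infty,M_1r^{-d}\}\,dr
\le CM_\infty^{1-\frac1d}M_1^{\frac1d}.
\]
The continuity statement follows from \eqref{rep} by dominated
convergence.\qed

\subsection{Dependence on the flow map}
For a $K$-bi-Lipschitz map $X$ and $\theta\in E$, let
\[
\cU_X\theta=\big(\cU(\theta\circ X^{-1})\big)\circ X,\qquad
\cR_X\theta=\big(\cR(\theta\circ X^{-1})\big)\circ X .
\]
Because $\cU$ and $\cR$ commute with translations, these expressions depend on
$X$ only through $\na X$. The chain rule and \eqref{log} give
\begin{equation}\label{RX}
\na(\cU_X\theta)=(\cR_X\theta)\na X,\qquad
\|\cR_X\theta\|_*\le K^{d+1}C_0M_\infty\ell\,\|\theta\|_E .
\end{equation}

\begin{prop}\label{dep}
If $X_1,X_2$ are $K$-bi-Lipschitz and $\|\theta_1\|_E,\|\theta_2\|_E\le K$,
then
\begin{equation}\label{lipR}
\|\cR_{X_1}\theta_1-\cR_{X_2}\theta_2\|_2\le
C_K\big(\|\na X_1-\na X_2\|_2+\|\theta_1-\theta_2\|_2\big).
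\end{equation}
\end{prop}

\noindent{\bf Proof.} Let $\Phi=X_2\circ X_1^{-1}$ and
$f=\theta_2\circ X_2^{-1}$. Then
\[
(\cR_{X_1}\theta_1-\cR_{X_2}\theta_2)\circ X_1^{-1}
=\cR\big((\theta_1-\theta_2)\circ X_1^{-1}\big)+[\cR,\Phi]f .
\]
The first term is at most $C_K\|\theta_1-\theta_2\|_2$ in $L^2$. For the
second, put $\tilde f=(\Tr Qf)\I-f$. By \eqref{R},
\[
[\cR,\Phi]f=Q\big((\Tr[Q,\Phi]f)\,\I\big)+[Q,\Phi]\tilde f .
\]
By Proposition \ref{grad}, the fields $f$, $Qf$, $\tilde f$ and
$Q\tilde f=\cR f$ are bounded by $C_K$ in $L^\infty$. Two applications of
\eqref{com} give $\|[\cR,\Phi]f\|_2\le C_K\|\na\Phi-\I\|_2$. Since
$(\na\Phi-\I)\circ X_1=(\na X_2-\na X_1)(\na X_1)^{-1}$, this proves
\eqref{lipR}.\qed

\section{Small data}

Let $\tau_0,\rho_0\in L^1\cap C^\alpha$, and choose the positive numbers of
the preceding section so that
\begin{equation}\label{M}
\|\rho_0\|_1+\|\tau_0\|_1\le M_1,\quad
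\|\rho_0\|_\infty+\|\tau_0\|_\infty\le M_\infty,\quad
[\rho_0]_\alpha+[\tau_0]_\alpha\le M_\alpha .
\end{equation}
Thus $\|\tau_0\|_E\le1$ and $\|\rho_0\|_E\le1$. The Deborah number is
$D=k/\kappa_0$. In all calculations we use $\kappa_0t$ as time and
$u/\kappa_0$ as velocity, which amounts to taking $\kappa_0=1$ and $k=D$.

A \emph{weak solution} on $[0,T]$ is a pair $(\tau,\rho)\in L^\infty(0,T;E)$
that is continuous in time with values in distributions, equals
$(\tau_0,\rho_0)$ at $t=0$, and satisfies \eqref{ob} in distributions, with
$u=k\,\cU\tau$ and $u\cdot\na f=\pa_j(u^jf)$. By the Arzel\`a--Ascoli theorem
and Fatou's lemma, such a pair is continuous in $(x,t)$, and its bound in $E$
holds at every time.

We first pass to Lagrangian variables. Suppose only that $\tau$ is continuous
in $(x,t)$ and bounded in $E$. By Proposition \ref{grad}, the divergence-free
field $u=D\,\cU\tau$ and its gradient are bounded and continuous. Its flow
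$X(a,t)$ is therefore $C^1$, volume preserving, and $K$-bi-Lipschitz in $a$ on
$[0,T]$ for some $K$. For bounded $f$ and $h$ we have, in distributions,
\begin{equation}\label{char}
D_tf=h\quad\Longleftrightarrow\quad\pa_t(f\circ X)=h\circ X .
\end{equation}
Indeed, $\varphi\mapsto\varphi\circ X$ is a bijection of
$C^1_c(\Rr^d\times(0,T))$ and $\pa_t(\varphi\circ X)=(D_t\varphi)\circ X$, so
the substitution $x=X(a,t)$ turns one weak formulation into the other.

For a weak solution it follows that $\rho\circ X=\rho_0$, and that $F=\na X$
and $\theta=\tau\circ X$ satisfy
\begin{equation}\label{lag}
F(t)=\I+\int_0^tg(s)F(s)\,ds,\qquad
\theta(t)=e^{-2t}\tau_0+\int_0^te^{-2(t-s)}N(s)\,ds,
\end{equation}
where
\begin{equation}\label{gN}
g=D\,\cR_X\theta,\qquad N=g\theta+\theta g^T+\rho_0(g+g^T).
\end{equation}
This is a closed system for $Z=(F,\theta)$, since $\cR_X$ is determined by
$F$. We write it as $Z=\cS Z$.

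Let $\cD_K$ be the set of pairs $Z=(F,\theta)$ such that $F$ is the gradient
of a $K$-bi-Lipschitz map, not necessarily volume preserving, $F-\I\in L^2$,
and $\|\theta\|_E\le K$. We give it the distance
\[
\|Z_1-Z_2\|_2=\|F_1-F_2\|_2+\|\theta_1-\theta_2\|_2 .
\]
On $\cD_K$ the field $g$ is bounded in $L^2$. Each of the factors $g$, $F$,
$\theta$, $\rho_0$ is bounded in $L^\infty$ and is a Lipschitz function of $Z$
for the $L^2$ distance; for $g$ this is the content of \eqref{RX} and
\eqref{lipR}. Hence the products $gF$ and $N$ are bounded Lipschitz maps from
$\cD_K$ to $L^2$. For two continuous paths in $\cD_K$ we obtain
\begin{equation}\label{vol}
\|\cS Z_1(t)-\cS Z_2(t)\|_2\le C_K\int_0^t\|Z_1(s)-Z_2(s)\|_2\,ds .
\end{equation}
Smallness has not been used so far. Its only role is to provide a set of paths
that $\cS$ preserves.

\begin{prop}\label{fix}
Let $\varepsilon_1=2^{-d-3}C_0^{-1}$ and assume
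$DM_\infty\ell\le\varepsilon_1$. Then \eqref{lag} has a solution in the set
$\cB$ of paths with $(F-\I,\theta)\in C([0,\infty);\cG\times L^2)$ and
\begin{equation}\label{ball}
\|F(t)-\I\|_\infty\le\tfrac12,\qquad\|\theta(t)\|_E\le e^{-t}
\qquad\text{for all }t\ge0 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} The norms $\|\cdot\|_\infty$ and $\|\cdot\|_E$ are lower
semicontinuous on $L^2$, as one sees by passing to almost everywhere
convergent subsequences. Hence $\cB$ is closed under convergence in $L^2$,
locally uniformly in time, and bounds in these norms pass from Riemann sums to
integrals.

Let $Z\in\cB$. Then $F(t)$ is the gradient of the identity map plus a
$\frac12$-Lipschitz map. Such a sum is a $2$-bi-Lipschitz bijection, so
$Z(t)\in\cD_2$. From \eqref{RX} and \eqref{prod},
\begin{equation}\label{gdecay}
\|g(t)\|_*\le\tfrac14e^{-t},\qquad
\|N(t)\|_E\le2\|g(t)\|_*\big(\|\theta(t)\|_E+\|\rho_0\|_E\big)\le e^{-t}.
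\end{equation}
Therefore $(\tilde F,\tilde\theta)=\cS Z$ obeys
\begin{align*}
\|\tilde F(t)-\I\|_\infty&\le\int_0^t\tfrac32\cdot\tfrac14e^{-s}\,ds
\le\tfrac12,\\
\|\tilde\theta(t)\|_E&\le e^{-2t}+\int_0^te^{-2(t-s)}e^{-s}\,ds=e^{-t}.
\end{align*}
Also $\tilde F-\I\in\cG$, because $gF=\na(D\,\cU_X\theta)\in\cG$. Thus $\cS$
maps $\cB$ into itself.

Start from the constant path $Z^0=(\I,0)\in\cB$ and let $Z^{n+1}=\cS Z^n$. By
\eqref{vol} with $K=2$,
\[
\sup_{[0,t]}\|Z^{n+1}-Z^n\|_2\le\frac{(C_2t)^n}{n!}\,
\sup_{[0,t]}\|Z^1-Z^0\|_2 .
\]
The iterates converge, locally uniformly in time, to a path in $\cB$, and this
path is a fixed point by \eqref{vol}.\qed

\begin{thm}[Constantin and Sun]\label{main}
Let $d\ge2$ and $0<\alpha<1$. There is $\varepsilon_1>0$, depending only on
$d$ and $\alpha$, with the following property. If
$\tau_0,\rho_0\in L^1(\Rr^d)\cap C^\alpha(\Rr^d)$ satisfy \eqref{M} and
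\begin{equation}\label{small}
DM_\infty\Big\{1+\log\Big(1+M_\infty^{-1}M_\alpha^{\frac d{d+\alpha}}
M_1^{\frac\alpha{d+\alpha}}\Big)\Big\}\le\varepsilon_1,
\end{equation}
then \eqref{ob} has a unique global weak solution
$(\tau,\rho)\in L^\infty(0,\infty;L^1\cap C^\alpha)$ with these data. For
every $1\le p<\infty$, it belongs to $C([0,\infty);W^{-1,p})$ and its time
derivative is bounded in $W^{-1,p}$. For all $t\ge0$ and $1\le p\le\infty$,
\begin{align}
\frac1{\kappa_0}\|\na u(t)\|_\infty&\le\frac14e^{-\kappa_0t},&
\frac1{\kappa_0}[\na u(t)]_\alpha&\le\frac{M_\alpha}{2M_\infty}e^{-\kappa_0t},
\label{ub}\\
\|\tau(t)\|_p&\le M_1^{\frac1p}M_\infty^{1-\frac1p}e^{-\kappa_0t},&
[\tau(t)]_\alpha&\le2M_\alpha e^{-\kappa_0t},\label{taub}\\
\|\rho(t)\|_p&=\|\rho_0\|_p,&
[\rho(t)]_\alpha&\le2[\rho_0]_\alpha .\label{rhob}
\end{align}
\end{thm}

\begin{rmk}
With equalities in \eqref{M}, this is Theorem 2 of (\cite{cs}). The uniqueness
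proof below works on any interval $[0,T]$ and does not use \eqref{small}. No
symmetry or sign condition on the data is needed.
\end{rmk}

\noindent{\bf Proof.} We begin with uniqueness. Two weak solutions on $[0,T]$
with the same data give two solutions $Z_1,Z_2$ of \eqref{lag}. The integrands
in \eqref{lag} are bounded in $L^2$, so $Z_1$ and $Z_2$ are continuous paths
in some $\cD_K$. By \eqref{vol} and Gronwall's lemma, $Z_1=Z_2$. The
Lagrangian velocity $\pa_tX=D\,\cU_X\theta$ is determined by $Z$, so the two
flows coincide. Hence so do the stresses $\theta\circ X^{-1}$ and the
densities $\rho_0\circ X^{-1}$.

For existence, note that \eqref{small} is the hypothesis of Proposition
\ref{fix}. We take the path $(F,\theta)$ constructed there and return to
Eulerian variables. Let $Y(\cdot,t)$ be the $2$-bi-Lipschitz map with gradient
$F(t)$ and $Y(0,t)=0$. By continuity in $L^2$ and the Arzel\`a--Ascoli
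theorem, $\theta$ and $Y$ are continuous in space and time, and then so is
$Y^{-1}$. By Proposition \ref{grad}, $v=D\,\cU_Y\theta$ is continuous. Define
\[
X(a,t)=a+\int_0^tv(a,s)\,ds .
\]
Since $\na v=gF$, the first equation in \eqref{lag} says that $\na X=F$. Thus
$X$ differs from $Y$ by a translation depending continuously on time, and
$\cU_X=\cU_Y$. Set
\[
\tau=\theta\circ X^{-1},\qquad\rho=\rho_0\circ X^{-1},\qquad u=D\,\cU\tau .
\]
Then $\tau$ and $\rho$ are continuous and bounded in $E$, and they take the
prescribed initial values. We have $\pa_tX=D\,\cU_X\theta=u\circ X$, so $X$ is
the flow of $u$, and $g=(\na u)\circ X$. The second equation in \eqref{lag}
reads $\pa_t\theta+2\theta=N$, and \eqref{char} shows that $(\tau,\rho)$
solves \eqref{ob}.

Being the flow of $u$, the map $X$ preserves volume, and it is
$2$-bi-Lipschitz. Hence, in the original units, \eqref{gdecay} gives
\eqref{ub}, \eqref{ball} and H\"older's inequality give \eqref{taub}, and the
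definition of $\rho$ gives \eqref{rhob}. Finally, $u$ is bounded by
\eqref{log}, so in
\[
\pa_t\rho=-\pa_j(u^j\rho),\qquad
\pa_t\tau=-\pa_j(u^j\tau)-2\tau+N\circ X^{-1}
\]
the functions $u^j\rho$, $u^j\tau$, $\tau$ and $N\circ X^{-1}$ are bounded in
$L^1\cap L^\infty$. The time derivatives are therefore bounded in $W^{-1,p}$,
and the solution is Lipschitz in time with values in that space.\qed

\begin{rmk}
The equilibrium selected by the solution can be read from the proof. By
\eqref{log} and \eqref{ball}, $\|\pa_tX\|_\infty=O(e^{-\kappa_0t})$, so $X$
converges uniformly, at this rate, to a map $X_\infty$ that differs from the
identity by a $\frac12$-Lipschitz map. Consequently
$\|\rho(t)-\rho_0\circ X_\infty^{-1}\|_\infty=O(e^{-\alpha\kappa_0t})$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bkm} J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of
smooth solutions for the 3-D Euler equations, Comm. Math. Phys. {\bf 94}
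(1984), 61--66.

\bibitem{cm} J.-Y. Chemin, N. Masmoudi, About lifespan of regular solutions of
equations related to viscoelastic fluids, SIAM J. Math. Anal. {\bf 33} (2001),
84--112.

\bibitem{c} P. Constantin, Lagrangian-Eulerian methods for uniqueness in
hydrodynamic systems, Adv. Math. {\bf 278} (2015), 67--102; arXiv:1408.0020.

\bibitem{cbook} P. Constantin, {\em Analysis of Hydrodynamic Models}, CBMS-NSF
Regional Conference Series in Applied Mathematics {\bf 90}, SIAM, 2017.

\bibitem{cl} P. Constantin, J. La, Note on Lagrangian-Eulerian methods for
uniqueness in hydrodynamic systems, Adv. Math. {\bf 345} (2019), 27--52;
arXiv:1812.00039.

\bibitem{cs} P. Constantin, W. Sun, Remarks on Oldroyd-B and related complex
fluid models, Commun. Math. Sci. {\bf 10} (2012), 33--73. Statements are
numbered here as in arXiv:1009.0249.

\bibitem{dm1} R. Danchin, P. B. Mucha, A Lagrangian approach for the
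incompressible Navier-Stokes equations with variable density, Comm. Pure Appl.
Math. {\bf 65} (2012), 1458--1480; arXiv:1107.2763.

\bibitem{dm2} R. Danchin, P. B. Mucha, Incompressible flows with piecewise
constant density, Arch. Ration. Mech. Anal. {\bf 207} (2013), 991--1023;
arXiv:1203.1131.

\bibitem{ebm} D. G. Ebin, J. Marsden, Groups of diffeomorphisms and the motion
of an incompressible fluid, Ann. of Math. {\bf 92} (1970), 102--163.

\bibitem{em} T. M. Elgindi, N. Masmoudi, $L^\infty$ ill-posedness for a class
of equations arising in hydrodynamics, Arch. Ration. Mech. Anal. {\bf 235}
(2020), 1979--2025; arXiv:1405.2478.

\bibitem{gs} C. Guillop\'e, J.-C. Saut, Existence results for the flow of
viscoelastic fluids with a differential constitutive law, Nonlinear Anal.
{\bf 15} (1990), 849--869.

\bibitem{kmt} R. Kupferman, C. Mangoubi, E. S. Titi, A Beale-Kato-Majda
breakdown criterion for an Oldroyd-B fluid in the creeping flow regime,
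Commun. Math. Sci. {\bf 6} (2008), 235--256; arXiv:0709.1455.

\bibitem{majda} A. Majda, {\em Compressible Fluid Flow and Systems of
Conservation Laws in Several Space Variables}, Applied Mathematical Sciences
{\bf 53}, Springer, 1984.

\bibitem{wzz} Y. Wang, S. Zhang, Z. Zhang, Global well-posedness of strong
solutions to the initial-boundary value problem for a two-dimensional
stress-diffusive Oldroyd-B model in the creeping flow regime,
arXiv:2608.25333 (2026).

\end{thebibliography}

\end{document}
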